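\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[Universality of blow-up for the MGT equation]{Universality of blow-up for the semilinear Moore--Gibson--Thompson equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe all singularities of the Moore--Gibson--Thompson (MGT) equation with source $|u|^p$ in dimensions $n\leqslant3$. The result holds for every $p>1$ and all smooth data, in the conservative as well as in the dissipative case. A solution which is not global blows up along an entire spacelike hypersurface $t=T(x)$. The rate is $(T(x)-t)^{-3/(p-1)}$, with an explicit coefficient. The hypersurface is of class $\CC^2$, and of class $\CC^\infty$ when $p$ is an even integer. It depends continuously on the data, and every smooth spacelike hypersurface occurs locally. No condition of sign, size, symmetry or monotonicity is needed. The analogous statement for the semilinear wave equation is false.
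\end{abstract}

\maketitle

\section{Introduction}

The Moore--Gibson--Thompson (MGT) equation is a third order hyperbolic model for sound in a thermally relaxing fluid. We study the semilinear Cauchy problem
\begin{equation}\label{MGT}
\begin{cases}
\tau u_{ttt}+u_{tt}-\Delta u-\beta\Delta u_t=|u|^p,&x\in\R^n,\ t>0,\\
(u,u_t,u_{tt})(0,x)=(u_0,u_1,u_2)(x),&x\in\R^n,
\end{cases}
\end{equation}
for a real-valued function $u$, where $\tau,\beta>0$ and $p>1$. The linear equation is dissipative for $\tau<\beta$ and conservative for $\tau=\beta$, see \cite{KLM}.

Chen and Palmieri \cite{CP} proved that for $\tau=\beta$ small compactly supported data with suitable signs have no global solution, if $p$ does not exceed the Strauss exponent. Nonexistence theorems for the source $|u_t|^p$ and for the dissipative case followed in \cite{CP2,CI}. These theorems are proved by means of integral quantities, and they do not tell where the solution becomes singular, how fast it grows, or what it looks like. For related quasilinear models it is known that breakdown forces the $L^\infty$ norm to be unbounded \cite{NW,BD}, see also the survey \cite{Ka}. Nikoli\'c and Winkler \cite{NW} point out how little is known about such third order equations near blow-up. We are not aware of an earlier result on the blow-up rate, profile or set for \eqref{MGT}.

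It is useful to compare with the focusing wave equation, with source $|u|^p$ or $|u|^{p-1}u$, where these questions have a long history. Caffarelli and Friedman \cite{CF1,CF2} showed that for a nonnegative source and $n\leqslant3$ the blow-up set is a spacelike $\CC^1$ hypersurface. For $n=2,3$ they need conditions on the data which make the solution monotone. For general data, Merle and Zaag found the blow-up rate for subconformal powers \cite{MZ1}. In one dimension they proved that the blow-up curve is $\CC^1$ near non-characteristic points \cite{MZ2} (it is $\CC^{1,\alpha}$ there by \cite{No}), and that characteristic points occur, but only for sign-changing solutions \cite{MZ3}. We refer to \cite{Za} for a recent account. Blow-up of ODE type is known to be stable \cite{DS,KL}. However, it is not the only possibility. For $n=3$ there is type II blow-up when $p=5$ \cite{KST}. For odd $p\geqslant7$ there are infinitely many smooth self-similar solutions which are not of ODE type \cite{BMW}. These are positive in the backward light cone, so they solve $u_{tt}-\Delta u=|u|^p$ there.

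We prove that the MGT equation has just one kind of singularity. Let $n\leqslant3$, let $p>1$ and $\tau,\beta>0$ be arbitrary, and take any smooth data for which the solution of \eqref{MGT} is not global. Its maximal domain has the form $\{0\leqslant t<T(x)\}$. Our main results, Theorems \ref{thm:main} and \ref{thm:reg}, state that
\begin{equation}\label{intro1}
T\in\CC^2(\R^n),\qquad \beta|\nabla T|^2<\tau\quad\text{everywhere},
\end{equation}
and that for every $x_0\in\R^n$
\begin{equation}\label{intro2}
\lim_{(t,x)\to(T(x_0),x_0)}(T(x)-t)^{a}\,u(t,x)=\Big(a(a+1)(a+2)\big(\tau-\beta|\nabla T(x_0)|^2\big)\Big)^{\frac1{p-1}},\qquad a\doteq\frac3{p-1}.
\end{equation}
Moreover, $T\in\CC^\infty$ if $p$ is an even integer. Thus there are no characteristic points, no Cauchy horizons and no other rates or profiles, however large $p$ is. This applies in particular to the solutions with smooth data considered in \cite{CP}. We also show that $T$ depends continuously on the data, and that every smooth spacelike hypersurface is locally a blow-up surface.

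From \cite{CF2} we take the idea of using a positive fundamental solution and the convexity of the source to compare first and second derivatives of $u$ with $u_t$. The main difficulty is to obtain, for arbitrary data, the strict monotonicity that is built into the hypotheses of \cite{CF2}. Two new arguments do this. First, for the MGT operator the \emph{time derivative} of the fundamental solution is positive too, up to a lower order term. This produces a positive supersolution of the linearized equation that is controlled by $u_t$ and $u$, and leads to monotonicity in all causal directions. Second, a Hardy type inequality for monotone functions on the light cone shows that all null derivatives of $u$ tend to $+\infty$, which rules out characteristic points. After that we prove H\"older continuity of $\nabla u/u_t$, in the spirit of the boundary Harnack approach to free boundaries \cite{AC}. Higher regularity comes from a Liouville theorem and a rescaling argument of the kind used in \cite{Si}. No energy or Lyapunov functional is used, and this is why no upper bound on $p$ appears.

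The paper is arranged as follows. Section \ref{sec:lin} deals with the fundamental solution and Section \ref{sec:max} with the maximal solution. In Section \ref{sec:main} we show that the blow-up surface is spacelike and find the rate and the profile. Section \ref{sec:reg} treats higher regularity, and Section \ref{sec:cons} stability and prescribed surfaces. Section \ref{sec:end} comments on the hypotheses.

\medskip
\noindent\textbf{Notation:} We write $f\lesssim g$ if $f\leqslant Cg$, and $f\approx g$ if $f\lesssim g\lesssim f$. The positive constants $c,C$ may depend on the solution and on the point near which we work. Points of space-time are denoted by $X=(t,x)$, $Y$, and so on. We put $e_0\doteq(1,0)$, $\partial\doteq(\partial_t,\nabla)$, $\Box\doteq\partial_t^2-\Delta$ and
\[
\Gamma\doteq\{(t,x):|x|\leqslant t\},\qquad J(X)\doteq(X-\Gamma)\cap\{t\geqslant0\}.
\]
Convolutions are taken in space-time. The number $a$ is always the one in \eqref{intro2}, so that $ap=a+3$.

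\section{Fundamental solution of the linear MGT equation}\label{sec:lin}

Substituting $u(t,x)=\tau^{1/(p-1)}\tilde u(t,x\sqrt{\tau/\beta})$ and dropping the tilde, we turn the equation in \eqref{MGT} into
\begin{equation}\label{eq}
Pu=|u|^p,\qquad P\doteq(\partial_t+b)\Box+\delta\partial_t^2,\qquad b\doteq\tfrac1\beta,\quad\delta\doteq\tfrac1\tau-\tfrac1\beta .
\end{equation}
We work with \eqref{eq} from now on. In all proofs we take $n=3$. This covers $n=1,2$ by adding dummy variables, because no decay of the data is assumed.

\begin{prop}\label{prop:K}
For any $b,\delta,A\in\R$ the operator $P+A$ has a fundamental solution
\[
K_A(t,x)=\frac{k_A(t,|x|)}{4\pi|x|}\,\one_\Gamma(t,x),
\]
where $k_A\in\CC^\infty(\R^2)$ and $k_A(0,0)=1$.
\end{prop}

\begin{proof}
The Laplace transform in $t$ turns $P+A$ into $(\zeta+b)(\sigma(\zeta)^2-\Delta)$, with $\sigma(\zeta)^2=\zeta^2+(\delta\zeta^2+A)/(\zeta+b)$. For $R$ large we may take $\sigma(\zeta)=\zeta+\rho(\zeta)$, where $\rho$ is bounded and holomorphic in $|\zeta|\geqslant R$. The function
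\[
k_A(t,r)\doteq\frac1{2\pi i}\oint_{|\zeta|=R}\mathrm e^{\zeta(t-r)-r\rho(\zeta)}\frac{\mathrm d\zeta}{\zeta+b}
\]
is real and smooth, grows at most exponentially, and equals $1$ at the origin. Cauchy's formula in the exterior of the circle gives $\int_r^\infty\mathrm e^{-\lambda t}k_A(t,r)\dd t=\mathrm e^{-r\sigma(\lambda)}/(\lambda+b)$ for $\operatorname{Re}\lambda>R$. Since $\mathrm e^{-\sigma|x|}/(4\pi|x|)$ is a fundamental solution of $\sigma^2-\Delta$, the claim follows.
\end{proof}

The first derivatives of $K_A$ are measures. For $0\leqslant s\leqslant1$,
\begin{equation}\label{mass}
|K_A|\text{ and }|\partial K_A|\text{ have masses }O(s^2)\dd s\text{ and }O(s)\dd s\text{ in the slab }\{s<t<s+\mathrm ds\}.
\end{equation}
We write $\K F\doteq K_A*(\one_{\{t>0\}}F)$, the value of $A$ being clear from the context. The number $\K F(X)$ depends only on the restriction of $F$ to $J(X)$. After rescaling the integration variables by $t$, both $\K F$ and $\partial\K F$ become finite sums of terms $\int\chi(t,s,|z|)F(t-ts,x-tz)\dd\mu(s,z)$, with $\chi$ smooth and $\mu$ a finite measure on $\Gamma\cap\{s\leqslant1\}$. Hence
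\begin{equation}\label{gain}
F\in\CC^j\quad\Longrightarrow\quad\K F\in\CC^{j+1}\qquad(j\geqslant0).
\end{equation}
For $F\in\CC^1$ we have
\begin{equation}\label{comm}
\nabla\K F=\K\nabla F,\qquad\partial_t\K F=\K F_t+\int_{\R^3}K_A(t,x-y)F(0,y)\dd y .
\end{equation}

Fix $h_A\in(0,1]$ and $M_0>0$ such that
\begin{equation}\label{kpos}
\tfrac12\leqslant k_A\leqslant2,\qquad\partial_tk_A+M_0k_A\geqslant0\qquad\text{for }0\leqslant r\leqslant t\leqslant h_A .
\end{equation}
For $t\leqslant h_A$ the operator $\K$ preserves positivity. The same is true of $\E\doteq(\partial_t+M_0)\K$, because
\begin{equation}\label{E}
\E F(X)=\int_0^t\frac{s\,k_A(s,s)}{4\pi}\int_{\mathbb S^2}F(t-s,x-s\omega)\dd\omega\dd s+\int_0^t\!\!\int_{|z|\leqslant s}\frac{(\partial_tk_A+M_0k_A)(s,|z|)}{4\pi|z|}F(t-s,x-z)\dd z\dd s .
\end{equation}
This is the property that the wave operator in three dimensions does not have.

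At small scales $K_A$ looks like $K_*\doteq\one_\Gamma/(4\pi|x|)$. Let $|\xi|<1$ and $\ell\doteq\xi\cdot x-t$. The mass of $K_*$ in $\{t-\xi\cdot x\leqslant\sigma\}$ equals
\[
\frac{\sigma^3}{24\pi}\int_{\mathbb S^2}\frac{\mathrm d\omega}{(1-\xi\cdot\omega)^2}=\frac{\sigma^3}{6(1-|\xi|^2)} .
\]
Consequently, whenever the integral converges absolutely,
\begin{equation}\label{plane}
K_**\big(\psi(\ell)\big)=\frac1{1-|\xi|^2}\int_0^\infty\frac{\sigma^2}2\,\psi(\ell+\sigma)\dd\sigma .
\end{equation}

\begin{lem}\label{lem:comp}
Let $S=(X-\Gamma)\cap\{t\geqslant t'\}$. Let $K=K_*$, or let $K=K_A$ and $S$ have height at most $h_A$. If $q,v\in\CC(S)$, $q\geqslant0$ and $v\geqslant K*(\one_Sqv)$ in $S$, then $v\geqslant0$ in $S$.
\end{lem}

\begin{proof}
The negative part satisfies $v_-\leqslant K*(\one_Sqv_-)$. Apply Gronwall's inequality to $\sup_xv_-(t,x)$.
\end{proof}

\section{Existence of the maximal solution}\label{sec:max}

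\begin{defn}
Let $u_0,u_1,u_2\in\CC^\infty(\R^n)$. A relatively open set $\Omega\subset[0,\infty)\times\R^n$ is a \emph{past set} if $J(X)\subset\Omega$ for all $X\in\Omega$. A \emph{solution} on a past set $\Omega$ is a function $u\in\CC^2(\Omega)$ which satisfies \eqref{eq} in the sense of distributions and takes the data $(u_0,u_1,u_2)$ on $\Omega\cap\{t=0\}$.
\end{defn}

The following construction is standard for hyperbolic equations, cf.\ \cite{Al}.

\begin{prop}
There is a unique solution $u$ on a largest past set $\Omega$. One has $\Omega=\{0\leqslant t<T(x)\}$, where either $T\equiv\infty$, or $T$ is positive, finite and $1$-Lipschitz. Moreover, $u\in\CC^{\lceil p\rceil}(\Omega)$ and $|u|^p\in\CC^{\lceil p\rceil-1}(\Omega)$.
\end{prop}

\begin{proof}
Let $u^{\rm lin}$ be the smooth solution of $Pu^{\rm lin}=0$ with the given data. Convolution with $K_0$ shows that a solution satisfies $u=u^{\rm lin}+\K|u|^p$. Conversely, a continuous solution of this integral equation has the stated regularity by \eqref{gain}, and so it is a solution. The contraction principle gives existence near $\{t=0\}$, and Gronwall's inequality gives uniqueness in each cone $J(X)$. We let $\Omega$ be the union of all past sets carrying a solution. Since $\Omega$ is a past set, its upper boundary satisfies $T(y)\geqslant T(x)-|x-y|$.
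\end{proof}

Suppose that $T$ is finite. We put
\[
\Sigma\doteq\{t=T(x)\},\qquad d(t,x)\doteq T(x)-t .
\]
We call $X_0=(T_0,x_0)\in\Sigma$ a \emph{first point} if $J(X_0)\setminus\{X_0\}\subset\Omega$. For any $X\in\Sigma$, a point $X_0$ of least time in the compact set $\Sigma\cap J(X)$ is a first point. As $T$ is $1$-Lipschitz, it follows that
\begin{equation}\label{null}
\text{each }X\in\Sigma\text{ is a first point, or is joined to an earlier first point by a null segment in }\Sigma .
\end{equation}

Let $X_0$ be a first point. By compactness,
\begin{equation}\label{shrink}
\text{for each }t'<T_0,\quad J(X_0+\eta e_0)\cap\{t\leqslant t'\}\subset\Omega\quad\text{if }\eta>0\text{ is small}.
\end{equation}
Given $A$, we call $D=J(X_0+\eta e_0)\cap\{t\geqslant t_1\}$ an \emph{admissible cone} at $X_0$ if $\eta>0$, $0<t_1<T_0$, the base of $D$ lies in $\Omega$, and the height of $D$ is at most $h_A$. Admissible cones form a basis of neighborhoods of $X_0$, and they remain admissible when $\eta$ is decreased. We always write $G\doteq D\cap\Omega$.

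\begin{lem}\label{lem:loc}
Let $X_0$ be a first point.
\begin{itemize}
\item[(i)] Let $|u|^p\in\CC^{N-1}(\Omega)$ with $N\geqslant2$, let $U-u$ be a constant, and let $F\doteq|u|^p+AU$. For each admissible cone $D$ there is $g\in\CC^N(D)$ such that $U=g+K_A*(\one_{\{t>t_1\}}F)$ in $G$.
\item[(ii)] The solution $u$ is unbounded in $J(X_0)\setminus\{X_0\}$.
\end{itemize}
\end{lem}

\begin{proof}
(i) We have $u\in\CC^N(\Omega)$ by \eqref{gain}. Since $(P+A)U=F$, we can write $U=g^0+\K F$ with $g^0$ smooth. Choose $\tilde F\in\CC^{N-1}([0,\infty)\times\R^3)$ equal to $F$ on $J(X_0+\eta e_0)\cap\{t\leqslant t_1\}$, which is a compact subset of $\Omega$. Then $g\doteq g^0+\K\tilde F-K_A*(\one_{\{t>t_1\}}\tilde F)$ has the required properties by \eqref{gain}.

(ii) Suppose that $|u|\leqslant M$ there, and apply (i) with $A=0$ and $U=u$. Then $|g|\leqslant M'\doteq M+CM^p$ on $D\cap J(X_0)$, with $C$ independent of $D$. After decreasing $\eta$ we have $|g|\leqslant M'+1$ on $D$. If the height of $D$ is small in terms of $M'$, the integral equation in (i) can be solved in $\CC(D)$ by contraction. This extends $u$ beyond $X_0$, which is impossible.
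\end{proof}

Whenever we work in an admissible cone, we move the origin of time to its base. Then $J$, $\K$, $\E$ and $T_0$ refer to the new origin, and $0\leqslant t\leqslant1$ in $D$.

\section{Blow-up rate and profile}\label{sec:main}

For $|\xi|<1$ let
\[
\kappa(\xi)\doteq\big(a(a+1)(a+2)(1-|\xi|^2)\big)^{\frac1{p-1}} .
\]

\begin{thm}\label{thm:main}
Let $n\leqslant3$, $p>1$ and $\tau,\beta>0$. Let $u$ be the maximal solution of \eqref{eq} with data $u_0,u_1,u_2\in\CC^\infty(\R^n)$, and suppose that $T\not\equiv\infty$. Then $T\in\CC^1(\R^n)$ and $|\nabla T|<1$ everywhere. For every $X_0=(T(x_0),x_0)$,
\begin{equation}\label{profile}
\lim_{\Omega\ni X\to X_0}d(X)^a\,u(X)=\kappa(\nabla T(x_0)).
\end{equation}
\end{thm}

In the variables of \eqref{MGT}, the limit \eqref{profile} is \eqref{intro2}. The proof occupies the rest of this section.

\subsection{Monotonicity in causal directions}\label{ss:mono}

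Fix a first point $X_0$. Lemma \ref{lem:loc}(i) with $A=0$ and the positivity of $\K$ show that $u\geqslant-m$ near $X_0$, for some $m>0$. We set
\[
A\doteq pm^{p-1}+1,\qquad U\doteq u+m+1,\qquad f(U)\doteq|U-m-1|^p+AU .
\]
On $[1,\infty)$ the function $f$ is convex and $\CC^1$, and
\begin{equation}\label{f}
f\geqslant1,\qquad f'\geqslant1,\qquad Uf'(U)\leqslant Cf(U).
\end{equation}
In a small admissible cone $D$ for this value of $A$ we have
\begin{equation}\label{IE}
U=g+\K F,\qquad F\doteq f(U),\qquad U\geqslant1\qquad\text{in }G,
\end{equation}
with $g\in\CC^2(D)$.

\begin{prop}\label{prop:mono}
There is $\lambda>0$ such that $|\nabla U|\leqslant U_t+\lambda U$ in $G$. Moreover, $U(X)\to\infty$ as $X\to X_0$ in $\Omega$.
\end{prop}

\begin{proof}
\emph{Step 1: a supersolution.} Apply $\partial_t+M_0$ to \eqref{IE}. Since $U\geqslant1$, for a large constant $M_1$ we get
\begin{equation}\label{W}
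W\doteq U_t+M_1U\geqslant U+\E F\geqslant1+\E F .
\end{equation}
In particular $U+|U_t|\lesssim W$. By \eqref{f} we can choose $M>0$ with $Mf(U)\geqslant M_1Uf'(U)$. Put
\[
H\doteq1+\E(\mathrm e^{Mt}F).
\]
The operator $\E$ is positive and only involves earlier times, so \eqref{W} gives $1\leqslant H\leqslant\mathrm e^{Mt}W$. Therefore
\[
(\partial_t+M_0)(\mathrm e^{Mt}F)\geqslant\mathrm e^{Mt}\big(f'(U)U_t+Mf(U)\big)\geqslant\mathrm e^{Mt}f'(U)W\geqslant f'(U)H .
\]
We apply \eqref{comm} to $\mathrm e^{Mt}F$. The boundary term is nonnegative, and we obtain
\begin{equation}\label{super}
H\geqslant1+\K(f'(U)H).
\end{equation}

\emph{Step 2: second derivatives.} Let $\omega\in\mathbb S^2$, and let $\delta_h^2$ be the centered second difference with spatial step $h\omega$. Convexity gives $\delta_h^2F\geqslant f'(U)\delta_h^2U$. We insert this in \eqref{IE}, divide by $h^2$ and let $h\to0$. The result is
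\[
\partial_\omega^2U\geqslant\partial_\omega^2g+\K(f'(U)\partial_\omega^2U),
\]
first in the interior of $G$ and then in $G$ by continuity. By \eqref{super}, Lemma \ref{lem:comp} applies to $\partial_\omega^2U+\|g\|_{\CC^2(D)}H$. Hence
\begin{equation}\label{semi}
\partial_\omega^2U\geqslant-CW\qquad\text{in }G,\text{ for all }\omega\in\mathbb S^2 .
\end{equation}
Next, \eqref{eq} can be written as
\[
(\partial_t+b)(\Box u+\delta u_t-\delta bu)=|u|^p-\delta b^2u ,
\]
and the right-hand side is bounded from below. Integrating in $t$ from the base of $D$ we find $\Box u+\delta u_t-\delta bu\geqslant-C$. Thus $\Box U\geqslant-CW$. Adding \eqref{semi} for two orthonormal directions perpendicular to $\omega$, we arrive at the one-dimensional inequality
\[
(\partial_t^2-\partial_\omega^2)U\geqslant-C_1W .
\]

\emph{Step 3: conclusion.} Let $V\doteq\mathrm e^{\lambda t}U$. For large $\lambda$,
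\[
(\partial_t-\partial_\omega)(\partial_t+\partial_\omega)V\geqslant\mathrm e^{\lambda t}\big((2\lambda-C_1)W+(\lambda^2-2\lambda M_1)U\big)\geqslant0
\]
in $G$, and $(\partial_t+\partial_\omega)V\geqslant0$ on the base of $D$. Integration along the direction $(1,-\omega)$ gives $(\partial_t+\partial_\omega)V\geqslant0$ in $G$ for all $\omega$. This is the first assertion.

It follows that $V(X)\geqslant V(Y)$ for $X\in G$ and $Y\in J(X)$. By Lemma \ref{lem:loc}(ii) and continuity, $V$ takes arbitrarily large values at interior points $Y$ of $J(X_0)$. Each such $Y$ belongs to $J(X)$ for all $X$ near $X_0$. This proves the second assertion.
\end{proof}

\subsection{Absence of characteristic points}

We have to open the cone of monotonicity beyond the light cone. The null derivatives of $K_A$ change sign, so the argument leading to \eqref{W} is not available. The next inequality replaces it.

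\begin{lem}\label{lem:hardy}
Let $\phi=\phi(s,z)\geqslant0$ be a Lipschitz function on $\Gamma$ with compact support, such that $\phi_s+|\nabla\phi|\leqslant0$ almost everywhere. Let $L=\partial_s+\partial_\omega$ with $\omega\in\mathbb S^2$. Then
\[
\int_\Gamma\frac{\phi}{|z|}\leqslant8\int_\Gamma(-L\phi).
\]
\end{lem}

\begin{proof}
Put $y\doteq z/s$ and consider the bounded vector fields
\[
Z_1\doteq(1-|y|)\Big(1,-\frac z{|z|}\Big),\qquad Z_2\doteq(3-2\omega\cdot y,\ 2\omega-y).
\]
Both take values in $\Gamma$. For $Z_2$ this follows from $(3-2\omega\cdot y)^2-|2\omega-y|^2=4(1-\omega\cdot y)^2+1-|y|^2$. Hence $Z_1\phi\leqslant0$ and $Z_2\phi\leqslant0$. The space-time divergences are
\[
\operatorname{div}Z_1=\frac{3+|y|}s-\frac2{|z|}\leqslant\frac4s-\frac2{|z|},\qquad\operatorname{div}Z_2=\frac{2\omega\cdot y-3}s\leqslant-\frac1s .
\]
On $\partial\Gamma$ the field $Z_1$ vanishes, and $Z_2-4L$ is orthogonal to the normal $(-1,y)$. The axis $z=0$ has codimension three and contributes no boundary term. Integration by parts therefore gives
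\[
0\geqslant\int_\Gamma Z_1\phi\geqslant\int_\Gamma\Big(\frac2{|z|}-\frac4s\Big)\phi,\qquad-4\int_\Gamma L\phi\geqslant\int_\Gamma(Z_2-4L)\phi\geqslant\int_\Gamma\frac\phi s .
\]
The lemma follows by combining the two inequalities.
\end{proof}

We keep the setting of Subsection \ref{ss:mono}. For $e=(1,\xi)$ with $|\xi|\leqslant2$, formula \eqref{comm} gives
\begin{equation}\label{De}
\partial_eU=g_e+\K(\partial_eF)=g_e+\K(f'(U)\partial_eU),
\end{equation}
where $g_e(X)$ is continuous in $X\in D$ and $\xi$ jointly.

\begin{prop}\label{prop:strict}
There are $\vartheta\in(0,1)$ and a ball $B$ around $X_0$ such that $u_t>0$ and $|\nabla u|\leqslant\vartheta u_t$ in $B\cap\Omega$.
\end{prop}

\begin{proof}
\emph{Step 1.} We claim that
\begin{equation}\label{Linf}
(U_t-|\nabla U|)(X)\to\infty\qquad\text{as }X\to X_0 .
\end{equation}
By Proposition \ref{prop:mono} and \eqref{f}, for a large $\mu$ the function $\tilde F\doteq\mathrm e^{\mu t}F$ satisfies $\tilde F_t\geqslant|\nabla\tilde F|$. Let $L=\partial_t+\partial_\omega$. Since $LF=\mathrm e^{-\mu t}L\tilde F-\mu F$ and $\K F=U-g\lesssim U$, we infer from \eqref{De} that
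\begin{equation}\label{LU}
LU\geqslant\mathrm e^{-\mu}\K(L\tilde F)-C_2U .
\end{equation}
Let $0<\rho<T_0/2$. By \eqref{shrink} there is $m_\rho$ such that, for all $X\in G$ close enough to $X_0$, we have $\tilde F(X-(s,z))\leqslant m_\rho$ whenever $X-(s,z)\in J(X)$ and $s\geqslant\rho$. Define $\phi(s,z)\doteq(\tilde F(X-(s,z))-m_\rho)_+$ for $s\leqslant\rho$, and $\phi\doteq0$ for $s\geqslant\rho$. Lemma \ref{lem:hardy} applies to $\phi$. On its support $\frac1{8\pi\rho}\leqslant K_A\leqslant\frac1{2\pi|z|}$ by \eqref{kpos}. Hence
\[
\K(L\tilde F)(X)\geqslant\frac1{8\pi\rho}\int_\Gamma(-L\phi)\geqslant\frac1{64\pi\rho}\int_\Gamma\frac\phi{|z|}\geqslant\frac1{32\rho}\K(\tilde F-m_\rho)(X)\geqslant\frac{U(X)}{32\rho}-C_\rho .
\]
We fix $\rho$ so small that $\mathrm e^{-\mu}/(32\rho)\geqslant C_2+1$. Then \eqref{LU} gives $LU\geqslant U-C_\rho$ near $X_0$, uniformly in $\omega$, and \eqref{Linf} follows.

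\emph{Step 2.} In this step we decrease $\eta$ finitely many times, using \eqref{shrink}. For $0<t'<T_0$ put $g_e^{t'}\doteq g_e+\K(\one_{\{t<t'\}}\partial_eF)$. This function is jointly continuous in $X\in D$ and $\xi$ if $\eta$ is small, and
\begin{equation}\label{restart}
\partial_eU=g_e^{t'}+\K(\one_{\{t>t'\}}f'(U)\partial_eU)\qquad\text{in }G.
\end{equation}
By \eqref{Linf} we may assume that $U_t-|\nabla U|\geqslant1$ in $G\cap\{t\geqslant t_2\}$, for some $t_2<T_0$. Let $|\xi|\leqslant1$, $t'\in(t_2,T_0)$ and $X'\doteq(t',x_0)$. By \eqref{kpos} we have $K_A(X_0-Y)\geqslant\frac14K_A(X'-Y)$ for $Y\in D$, and so
\[
g_e^{t'}(X_0)-g_e^{t_2}(X_0)\geqslant\tfrac14\big(\partial_eU(X')-g_e^{t_2}(X')\big).
\]
The right-hand side tends to infinity as $t'\to T_0$, uniformly for $|\xi|\leqslant1$. Fix $t_3\in(t_2,T_0)$ with $g_e^{t_3}(X_0)\geqslant2$ for $|\xi|\leqslant1$. By continuity there are $t_4\in(t_3,T_0)$ and $\vartheta<1$ such that, for small $\eta$,
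\[
g_e^{t_3}\geqslant1\quad\text{in }D\cap\{t\geqslant t_4\},\qquad\text{for }|\xi|\leqslant1/\vartheta .
\]
We may assume that the compact set $D\cap\{t_3\leqslant t\leqslant t_4\}$ lies in $\Omega$. After moving $\vartheta$ closer to $1$, we have $\partial_eU\geqslant0$ on it for $|\xi|\leqslant1/\vartheta$. Now \eqref{restart} with $t'=t_3$ gives $\partial_eU\geqslant\K(\one_{\{t>t_4\}}f'(U)\partial_eU)$ in $G\cap\{t\geqslant t_4\}$. By Lemma \ref{lem:comp}, $\partial_eU\geqslant0$ there for all $|\xi|\leqslant1/\vartheta$, which is the assertion.
\end{proof}

\begin{cor}\label{cor:space}
Every point of $\Sigma$ is a first point, and $u\to+\infty$ at every point of $\Sigma$. Near each $x_0$ the function $T$ is $\vartheta$-Lipschitz, with $\vartheta<1$ as in Proposition \ref{prop:strict}.
\end{cor}

\begin{proof}
Let $X_0$ be a first point. By Proposition \ref{prop:strict},
\begin{equation}\label{wide}
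u\text{ is nondecreasing along segments in }B\cap\Omega\text{ with direction }(s,z),\ s\geqslant\vartheta|z| .
\end{equation}
Suppose that $X_0+h(1,\omega)\in\Sigma$ for some $\omega\in\mathbb S^2$ and all small $h>0$. Then $X_0+h(\vartheta,\omega)\in\Omega$. The value of $u$ at this point is nondecreasing in $h$ and tends to $+\infty$ as $h\downarrow0$, which is absurd. By \eqref{null}, all points of $\Sigma$ are first points. Proposition \ref{prop:mono} thus applies at each of them.

Finally, let $x,y$ be close to $x_0$ and suppose that $T(y)>T(x)+\vartheta|y-x|$. The segment from $(T(x),x)$ to $(T(x)+\vartheta|y-x|,y)\in\Omega$ has a last point on $\Sigma$. The solution tends to $+\infty$ at that point and is nondecreasing after it, which is again absurd.
\end{proof}

\subsection{Upper and lower bound estimates}

Let $X_0$ be any point of $\Sigma$. Since $u$ is large near $X_0$, we can go back to $A=0$. In every sufficiently small admissible cone we have
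\begin{equation}\label{IE0}
u=g+\K(u^p),\qquad u\geqslant1,\qquad u_t>0,\qquad|\nabla u|\leqslant\vartheta u_t\qquad\text{in }G.
\end{equation}
By Corollary \ref{cor:space} we also have
\begin{equation}\label{dist}
d(X)+(1-\vartheta)s\leqslant d(Y)\leqslant d(X)+2s\qquad\text{for }X\in D,\ Y=X-(s,z)\in J(X).
\end{equation}

\begin{prop}\label{prop:rate}
Near $X_0$ one has $u\approx d^{-a}$ and $u_t\approx d^{-a-1}$.
\end{prop}

\begin{proof}
Let $X=(t,x)\in\Omega$ be close to $X_0$, so that $X^*\doteq(T(x),x)\in D$. For $0<h<d(X)$ we have $u\geqslant u(X)$ on $(X+\Gamma)\cap J(X+he_0)$. Hence \eqref{IE0} gives $u(X+he_0)\geqslant ch^3u(X)^p-C$. For a large constant $C_0$, it follows that $u(X+he_0)\geqslant2u(X)$ with $h=C_0u(X)^{-1/a}$, provided that $h<d(X)$. We repeat this step as long as possible. Since $u$ is locally bounded in $\Omega$, we must have
\[
d(X)\leqslant C_0u(X)^{-1/a}\sum_{j\geqslant0}2^{-j/a}.
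\]
Thus $u\lesssim d^{-a}$ near $X_0$. Passing to a smaller cone, we may assume this in all of $G$.

For the lower bound put $m\doteq u(X)$ and $s_1\doteq d(X)/(1-\vartheta)$. Write the points of $J(X^*)$ as $Y=X^*-(s,z)$. If $s\geqslant s_1$, then $X-Y=(s-d(X),z)$ and $s-d(X)\geqslant\vartheta|z|$. So $u(Y)\leqslant\min\{m,Cs^{-a}\}$ by \eqref{wide} and \eqref{dist}. By \eqref{mass}, at any point of $J(X^*)$ the region $s\geqslant s_1$ contributes to $\K(u^p)$ at most
\[
C\int_0^\infty s^2\min\{m,s^{-a}\}^p\dd s\lesssim m .
\]
Let $\psi(\sigma)$ be the maximum of $u$ over $J(X^*)\cap\{s\geqslant\sigma\}$. Then $\psi$ is continuous, $\psi(s_1)\leqslant m$, and
\[
\psi(\sigma)\leqslant C_3m+C_3d(X)^3\psi(\sigma)^p\qquad\text{for }0<\sigma\leqslant s_1,
\]
with $C_3\geqslant1$. If $(2C_3)^pd(X)^3m^{p-1}<1$, then $\psi$ can never reach the value $2C_3m$. This is impossible, as $u\to\infty$ at $X^*$. Hence $u\gtrsim d^{-a}$ near $X_0$, and again we may assume this in all of $G$.

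Finally, $u_t=\E(u^p)-M_0u+O(1)$. By \eqref{E} and \eqref{dist}, near $X_0$ we have
\[
\E(u^p)\approx\int_0^ts\,(d+s)^{-a-3}\dd s\approx d^{-a-1}.
\]
The other terms are $O(d^{-a})$, so the estimate for $u_t$ follows.
\end{proof}

From now on $D$ is so small that the estimates of Proposition \ref{prop:rate} hold in $G$.

\subsection{Differentiability of the blow-up surface}

\begin{prop}\label{prop:C1}
Near $x_0$ the function $T$ is $\CC^1$, and $\nabla u/u_t\to-\nabla T(x_0)$ at $X_0$.
\end{prop}

\begin{proof}
Let $\theta\doteq\partial_{x_i}u/u_t$, so that $|\theta|\leqslant1$, and let $q\doteq pu^{p-1}\approx d^{-3}$. By \eqref{comm},
\begin{equation}\label{linq}
v=O(1)+\K(qv)\quad\text{in }G,\qquad\text{for }v=u_t\text{ and for }v=\theta u_t .
\end{equation}
Let $X^*=(T^*,x^*)\in\Sigma$ be close to $X_0$. All constants below are uniform in $X^*$. Put $s\doteq T^*-t$, $\nu\doteq(1-\vartheta)/2$, and
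\[
Q_r\doteq\Omega\cap J(X^*+\nu re_0)\cap\{s\leqslant r\},\qquad O_r\doteq J(X^*+\nu re_0)\cap\{s>r\}
\]
for $0<r\leqslant r_0$, with $r_0$ small and fixed. On $O_r$ we have $d\geqslant s-\vartheta(s+\nu r)\geqslant\nu s$. Hence $O_r\subset G$, and $qu_t\approx s^{-a-4}$ on $O_r$. Let $\Theta(r)$ be the oscillation of $\theta$ over $Q_r$ for $r\leqslant r_0$, and put $\Theta(r)\doteq2$ for $r>r_0$. We claim that for $\Lambda\geqslant4$ and $\Lambda r\leqslant r_0$
\begin{equation}\label{osc}
\Theta(r)\leqslant(1-c_0)\Theta(\Lambda r)+Cr^{a+1}\int_{\Lambda r}^\infty\Theta(s)s^{-a-2}\dd s,
\end{equation}
where $c_0\in(0,1)$ and $C$ do not depend on $\Lambda$ and $r$.

The cylinder $\Pi\doteq\{3r\leqslant s\leqslant4r,\ |x-x^*|\leqslant r/2\}$ lies in $O_r\cap Q_{\Lambda r}$, and in $J(X)$ for every $X\in Q_r$. Let $m\doteq\inf_{Q_{\Lambda r}}\theta$. Replacing $\theta$ by $-\theta$ if necessary, we may assume that $\theta-m\geqslant\Theta(\Lambda r)/2$ on at least half of $\Pi$. Let $v\doteq(\theta-m)u_t$. We split the integral in \eqref{linq} and write
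\[
u_t=h_0+\K(\one_{Q_r}qu_t),\qquad v=h+\K(\one_{Q_r}qv)\qquad\text{in }Q_r,
\]
where $h_0$ and $h$ consist of the bounded terms and the integrals over $O_r$. By \eqref{mass}, $h_0\leqslant C_4r^{-a-1}$. At a point of $O_r$ we have $\theta-m\geqslant0$ if $s\leqslant\Lambda r$, and $\theta-m\geqslant-\Theta(s)$ otherwise. Also $K_0(X-Y)\gtrsim1/r$ for $X\in Q_r$ and $Y\in\Pi$. Therefore
\[
h\geqslant Ir^{-a-1}\quad\text{in }Q_r,\qquad I\doteq c\,\Theta(\Lambda r)-Cr^{a+1}\int_{\Lambda r}^\infty\Theta(s)s^{-a-2}\dd s .
\]
Here the bounded term has been absorbed into the part $s>r_0$ of the integral. If $I\geqslant0$, Lemma \ref{lem:comp} applied to $v-(I/C_4)u_t$ gives $\theta-m\geqslant I/C_4$ in $Q_r$. If $I<0$, this inequality is trivial. In both cases \eqref{osc} follows.

Let $0<\alpha\leqslant1$. If $\Theta(s)\leqslant Ms^\alpha$ for all $s\geqslant\Lambda r$, then \eqref{osc} gives
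\[
\Theta(r)\leqslant Mr^\alpha\Lambda^\alpha\big(1-c_0+Ca^{-1}\Lambda^{-a-1}\big).
\]
We choose first $\Lambda$ large and then $\alpha$ small, so that the right-hand side is at most $Mr^\alpha$. Starting with $M=2(\Lambda/r_0)^\alpha$ and arguing by induction over the ranges $r\geqslant r_0\Lambda^{-j}$, we get $\Theta(r)\leqslant Mr^\alpha$ for all $r$.

The set $Q_r$ contains all points of $\Omega$ within distance $\nu r/2$ of $X^*$. So there is a vector $\xi(x^*)$ such that
\[
\Big|\frac{\nabla u}{u_t}(X)+\xi(x^*)\Big|\lesssim|X-X^*|^\alpha .
\]
For large $k$ the level set $\{u=k\}$ is, near $x_0$, the graph of a $\CC^1$ function $T_k$ with $\nabla T_k=-\nabla u/u_t$. By Proposition \ref{prop:rate} and the last estimate, $T_k\to T$ and $\nabla T_k\to\xi$ uniformly near $x_0$. Thus $T$ is $\CC^1$ there and $\nabla T=\xi$.
\end{proof}

\subsection{Identification of the profile}

It remains to prove \eqref{profile}. Let $X_j=(t_j,x_j)\to X_0$ in $\Omega$, $d_j\doteq d(X_j)$ and $\xi\doteq\nabla T(x_0)$. On $-\Gamma$ we use the functions $s\doteq-t$ and $\ell\doteq\xi\cdot x-t\approx s$. Consider
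\[
u_j(Y)\doteq d_j^a\,u\big((T(x_j),x_j)+d_jY\big),\qquad Y\in-\Gamma,\quad0<s\leqslant T(x_j)/d_j .
\]
By Propositions \ref{prop:rate} and \ref{prop:C1} we have $u_j\approx s^{-a}$ and $\partial_tu_j\approx s^{-a-1}$, and $\nabla u_j+\xi\partial_tu_j\to0$ locally uniformly. A subsequence therefore converges locally uniformly in $-\Gamma\setminus\{0\}$ to a function $\varphi(\ell)$, with $\varphi\approx\ell^{-a}$ and $-\varphi'\approx\ell^{-a-1}$. By dominated convergence, \eqref{IE0} becomes $\varphi(\ell)=K_**(\varphi(\ell)^p)$. In view of \eqref{plane},
\[
(1-|\xi|^2)\,\varphi''(\ell)=\int_\ell^\infty\varphi(\sigma)^p\dd\sigma .
\]
We regard $y\doteq-\varphi'$ as a function of $w=\varphi\in(0,\infty)$. Then $y\approx w^{1+1/a}$ and $\varphi''=\frac{\mathrm d}{\mathrm dw}(y^2/2)$. Hence
\begin{equation}\label{hodo}
y(w)^2=\frac2{1-|\xi|^2}\int_0^w(w-z)\frac{z^p}{y(z)}\dd z .
\end{equation}
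The function $\kappa(\xi)\ell^{-a}$ solves the same equation as $\varphi$, and it gives a solution $y_*$ of \eqref{hodo} with $y\approx y_*$. If $\Lambda^{-1}\leqslant y/y_*\leqslant\Lambda$, then \eqref{hodo} shows that $\Lambda^{-1/2}\leqslant y/y_*\leqslant\Lambda^{1/2}$. By iteration $y=y_*$. Since $\ell=\int_{\varphi}^\infty\mathrm dw/y(w)$, we conclude that $\varphi=\kappa(\xi)\ell^{-a}$. The limit does not depend on the subsequence, so $d_j^au(X_j)=u_j(-e_0)\to\kappa(\xi)$. This finishes the proof of Theorem \ref{thm:main}.\qed

\section{Higher regularity of the blow-up surface}\label{sec:reg}

\begin{thm}\label{thm:reg}
In the situation of Theorem \ref{thm:main}, let $N\geqslant2$ and $|u|^p\in\CC^{N-1}(\Omega)$. Then $T\in\CC^N(\R^n)$. In particular, one always has $T\in\CC^{\lceil p\rceil}(\R^n)\subset\CC^2(\R^n)$. If $p$ is an even integer, or if $u>0$ in $\Omega$, then $T\in\CC^\infty(\R^n)$.
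\end{thm}

The idea is to move every blow-up point to the vertex of one fixed cone, and to differentiate the resulting family of solutions with respect to the base point.

\subsection{Reduction to a fixed cone}

Let $D$ be an admissible cone at $X_0\in\Sigma$ in which \eqref{IE0}, \eqref{dist} and the estimates of Proposition \ref{prop:rate} hold. We may assume that $D\cap\{t\leqslant3T_0/4\}\subset\Omega$. We have $g\in\CC^N(D)$. Also $u^p\in\CC^N(G)$, because $u\in\CC^N$ and $u\geqslant1$. Write $s\doteq-t$ on $-\Gamma$, and let
\[
S\doteq(-\Gamma)\cap\{0<s\leqslant T_0/2\},\qquad\K_SF\doteq K_0*(\one_SF).
\]
Choose a smooth function $\chi(t)$ which is $0$ for $t\leqslant T_0/8$ and $1$ for $t\geqslant T_0/4$. For $X$ in a full neighborhood of $X_0$ and $Y\in\overline S$, put
\[
\gamma(X)(Y)\doteq\big(g+\K((1-\chi)u^p)\big)(X+Y)+\int_{\{s(Z)>T_0/2\}}K_0(Y-Z)\,(\chi u^p)(X+Z)\dd Z .
\]
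Only the values of $u$ on a compact subset of $\Omega$ enter here. Thus $X\mapsto\gamma(X)$ is a $\CC^N$ map into $\CC(\overline S)$. Equation \eqref{IE0} says that
\begin{equation}\label{cone}
u(X+\cdot)=\gamma(X)+\K_S\big(u(X+\cdot)^p\big)
\end{equation}
at all $Y\in S$ with $X+Y\in\Omega$. For $x$ near $x_0$ we set
\[
X_x\doteq(T(x),x),\qquad w_x\doteq u(X_x+\cdot)\approx s^{-a},\qquad q_x\doteq pw_x^{p-1}\approx s^{-3}.
\]
By Theorem \ref{thm:main}, $d^au$ is uniformly continuous in $G$ and $T\in\CC^1$. Since $d(X_x+(-s,y))/s=1+(T(x+y)-T(x))/s$, it follows that
\begin{equation}\label{cont}
x\mapsto s^aw_x\ \text{ and }\ x\mapsto s^3q_x\ \text{ are continuous with values in }L^\infty(S).
\end{equation}

\subsection{Estimate for the linearized operator}

For $0<\epsilon<1$ let $\X_\epsilon$ be the Banach space of continuous functions on $S$ with finite norm $\|v\|_\epsilon\doteq\sup_Ss^{a+\epsilon}|v|$. By \eqref{mass},
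\begin{equation}\label{bdd}
|\K_S(qv)|+s|\partial\K_S(qv)|\lesssim s^{-a-\epsilon}\,\|s^3q\|_{L^\infty}\|v\|_\epsilon .
\end{equation}
Define $\A_x:\R\times\X_\epsilon\to\X_\epsilon$ by
\[
\A_x(\lambda,v)\doteq v-\K_S(q_xv)-\lambda\,\gamma_t(X_x),
\]
where $\gamma_t$ is the derivative of $\gamma(X)$ with respect to the time component of $X$. By \eqref{cont} and \eqref{bdd}, $\A_x$ depends continuously on $x$ in the operator norm.

\begin{lem}\label{lem:lin}
For each $x$ near $x_0$ and each $\epsilon\in(0,1)$ there is $C$ such that $|\lambda|+\|v\|_\epsilon\leqslant C\|\A_x(\lambda,v)\|_\epsilon$ for all $(\lambda,v)\in\R\times\X_\epsilon$.
\end{lem}

\begin{proof}
Suppose that $|\lambda_j|+\|v_j\|_\epsilon=1$ and $\|\A_x(\lambda_j,v_j)\|_\epsilon\to0$. By \eqref{bdd} and the Arzel\`a--Ascoli theorem we may assume that $\lambda_j\to\lambda$ and $v_j\to v$ locally uniformly in $S$. Then $v\in\X_\epsilon$ and $v=\lambda\gamma_t(X_x)+\K_S(q_xv)$. Differentiating \eqref{cone}, we see that $\lambda u_t(X_x+\cdot)$ solves the same Volterra equation. So $v=\lambda u_t(X_x+\cdot)$. But $u_t(X_x+\cdot)\approx s^{-a-1}$ does not belong to $\X_\epsilon$. Hence $\lambda=0$ and $v=0$.

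There are therefore points $Y_j\in S$ with $s_j\doteq s(Y_j)\to0$ and $s_j^{a+\epsilon}|v_j(Y_j)|\geqslant1/2$. By \eqref{bdd} again, a subsequence of $s_j^{a+\epsilon}v_j(s_j\,\cdot)$ converges locally uniformly in $-\Gamma\setminus\{0\}$ to a function $V\not\equiv0$. Let $\xi\doteq\nabla T(x)$ and $\ell(t,y)\doteq\xi\cdot y-t$. By \eqref{profile} and dominated convergence,
\begin{equation}\label{liou}
V=K_**(q_*V),\qquad q_*\doteq p\,\kappa(\xi)^{p-1}\ell^{-3},\qquad|V|\leqslant s^{-a-\epsilon}.
\end{equation}
We show that \eqref{liou} forces $V=0$.

Putting the derivative on $K_*$, we see that $V$ is $\CC^1$ in the interior of $-\Gamma$, with $|\partial V|\lesssim s^{-a-1-\epsilon}$. The operator $\partial_i+\xi_i\partial_t$ annihilates $\ell$. So $V_i\doteq(\partial_i+\xi_i\partial_t)V$ also solves $V_i=K_**(q_*V_i)$. By \eqref{plane} and $ap=a+3$, the positive function $\ell^{-a-1}$ is a solution too. For any $\eta>0$, the functions $\eta\ell^{-a-1}\pm V_i$ are nonnegative for large $s$, and hence everywhere by Lemma \ref{lem:comp}. Thus $V_i=0$ for each $i$, which means that $V=\psi(\ell)$. By \eqref{plane},
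\[
-\psi'''=(a+1)(a+2)(a+3)\,\ell^{-3}\psi .
\]
The solutions of this Euler equation are spanned by the powers $\ell^{-\mu}$ with
\begin{equation}\label{roots}
\mu(\mu+1)(\mu+2)-(a+1)(a+2)(a+3)=0 .
\end{equation}
The roots are $a+1$ and two non-real numbers with real part $-(a+4)/2$. The bound $|\psi|\lesssim\ell^{-a-\epsilon}$ excludes the non-real roots as $\ell\to\infty$, and then the root $a+1$ as $\ell\to0$. So $V=0$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:reg}}

Consider the Fr\'echet spaces $\X\doteq\bigcap_{0<\epsilon<1}\X_\epsilon$ and $\Y\doteq s^a\X$. The space $\Y$ has the norms $\sup_Ss^\epsilon|\cdot|$. Splitting $\epsilon$ into two halves, we see that multiplication is continuous from $\Y\times\Y$ to $\Y$ and from $\Y\times\X$ to $\X$. We use Lemma \ref{lem:lin} in the following form.

\smallskip
$(*)$ \emph{Suppose that $\A^{h}\to\A_x$ in the operator norm for each $\epsilon$, that $Z_h\in\R\times\X$, and that $\A^hZ_h$ converges in $\X$. Then $Z_h$ converges in $\R\times\X$.}
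\smallskip

Indeed, the estimate of the lemma holds for $\A^h$ with twice the constant, once $\A^h$ is close to $\A_x$. So $Z_h$ is bounded in each norm. Then $\A_xZ_h$ converges, and $Z_h$ is Cauchy by the lemma.

Let $x'=x+he_i$. Subtracting two copies of \eqref{cone}, we get
\[
w_{x'}-w_x-\K_S\big(\bar q\,(w_{x'}-w_x)\big)=\gamma(X_{x'})-\gamma(X_x),\qquad\bar q\doteq p\int_0^1\big(w_x+\sigma(w_{x'}-w_x)\big)^{p-1}\dd\sigma .
\]
By \eqref{cont}, $s^3(\bar q-q_x)\to0$ uniformly as $h\to0$. We divide by $h$ and use $T\in\CC^1$. By $(*)$ the derivative $\partial_iw_x$ with respect to the parameter $x_i$ exists in $\X$, and
\begin{equation}\label{first}
\A_x\big(\partial_iT(x),\partial_iw_x\big)=\gamma_{x_i}(X_x).
\end{equation}

Next we prove a general assertion. Let $j\geqslant0$, and let $Z(x)\in\R\times\X$ solve $\A_xZ(x)=R(x)$. Assume that $R(x)$ and $\gamma_t(X_x)$ are $\CC^j$ functions of $x$ with values in $\X$, and that $s^3q_x$ is $\CC^j$ with values in $\Y$. Then $Z$ is $\CC^j$. For $j=0$ this follows from $(*)$ and the injectivity of $\A_x$. For $j\geqslant1$ we divide the identity
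\[
\A_{x'}\big(Z(x')-Z(x)\big)=R(x')-R(x)-(\A_{x'}-\A_x)Z(x)
\]
by $h$. The right-hand side then converges in $\X$, by \eqref{bdd} and the continuity of multiplication. By $(*)$ the derivative $\partial_iZ$ exists and solves $\A_x\partial_iZ=\partial_iR-(\partial_i\A_x)Z$. By induction on $j$, the function $Z$, then the right-hand side, and finally $\partial_iZ$ are $\CC^{j-1}$. This proves the assertion.

Now suppose that $x\mapsto(T(x),w_x)\in\R\times\X$ is $\CC^j$ for some $j\leqslant N-1$. This is true for $j=0$ by \eqref{cont}. Then $\gamma_t(X_x)$ and $\gamma_{x_i}(X_x)$ are $\CC^j$. So is $s^3q_x=p(s^aw_x)^{p-1}\in\Y$, by Taylor's formula, because $\Y$ is an algebra and the values of $s^aw_x$ stay in a compact subset of $(0,\infty)$. Applying the assertion to \eqref{first}, we find that $(T,w)$ is $\CC^{j+1}$. After $N$ steps we obtain $T\in\CC^N$ near $x_0$.\qed

\section{Stability and prescribed blow-up surfaces}\label{sec:cons}

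\begin{cor}\label{cor:cons}
Let $u$ and $T$ be as in Theorem \ref{thm:main}.
\begin{itemize}
\item[(i)] The function $u$ cannot be extended across any point of $\Sigma$ as a distributional solution in $L^p_{\rm loc}$.
\item[(ii)] Let a sequence of smooth data converge to $(u_0,u_1,u_2)$ locally uniformly, with all derivatives. Then the corresponding functions $T_j$ are finite for large $j$, and $T_j\to T$ locally uniformly.
\item[(iii)] If the data have compact support, then $T$ attains its minimum $T_*$, and
\[
\lim_{t\uparrow T_*}(T_*-t)^a\|u(t,\cdot)\|_{L^\infty(\R^n)}=\kappa(0).
\]
\end{itemize}
\end{cor}

\begin{proof}
(i) The function $|u|^p\approx d^{-a-3}$ is not integrable near any point of $\Sigma$.

(ii) By Gronwall's inequality, the solutions $u^{(j)}$ exist on any given cone $J(X)\subset\Omega$ for large $j$, and converge there uniformly to $u$. So $\liminf T_j\geqslant T$. Suppose that $\limsup T_j(x_0)>T(x_0)$. Then, along a subsequence, $u^{(j)}$ solves \eqref{eq} in a fixed ball around $X_0$. Let $0\leqslant\psi\leqslant1$ be a cut-off function in this ball, equal to $1$ near $X_0$. Let $m\geqslant3p/(p-1)$ be an integer. Testing the equation with $\psi^m$ and using H\"older's inequality, we get
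\begin{equation}\label{test}
\int|u^{(j)}|^p\psi^m\leqslant C\int|u^{(j)}|\psi^{m-3}\leqslant C\Big(\int|u^{(j)}|^p\psi^m\Big)^{1/p},
\end{equation}
with $C$ independent of the solution. By Fatou's lemma $|u|^p$ is integrable in $\Omega$ near $X_0$, which is false. So $T_j\to T$ pointwise. The convergence is locally uniform because the $T_j$ are $1$-Lipschitz.

(iii) If the data vanish for $|x|\geqslant R$, then $T(x)\geqslant|x|-R$ and $u=0$ for $|x|>R+t$. Hence $T$ has a minimum. Let $t_j\uparrow T_*$ and $x_j\to x$. If $T(x)>T_*$, then $(T_*-t_j)^au(t_j,x_j)\to0$. If $T(x)=T_*$, then $\nabla T(x)=0$. In this case \eqref{profile} and $T_*-t\leqslant d$ give $\limsup(T_*-t_j)^a|u(t_j,x_j)|\leqslant\kappa(0)$, and the limit equals $\kappa(0)$ when $x_j\equiv x$.
\end{proof}

\begin{rem}
The case $T\not\equiv\infty$ occurs for all $p$, $\tau$ and $\beta$. For constant data $(c,0,0)$ with $c>0$, the solution is a convex increasing function of $t$. It cannot be global, because \eqref{test} is invariant under time translations. By finite speed of propagation the data may be cut off. For $\tau=\beta$ and $p$ up to the Strauss exponent, arbitrarily small data with $T\not\equiv\infty$ are provided by \cite{CP}.
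\end{rem}

The last theorem shows that, apart from regularity, being spacelike is the only local restriction on a blow-up surface. The proof adapts the expansion method developed for wave equations in \cite{KiL,KV,CMZ,KL}.

\begin{thm}\label{thm:conv}
Let $n\leqslant3$ and $p>1$. Let $\phi$ be smooth near $x_0\in\R^n$, with $|\nabla\phi(x_0)|<1$. Then there are data in $\CC_0^\infty(\R^n)$ for which $T-\phi$ is constant near $x_0$.
\end{thm}

\begin{proof}
We modify $\phi$ away from $x_0$ so that it is affine outside a ball and $|\nabla\phi|\leqslant\vartheta$ for some $\vartheta\in(0,1)$. In this proof $d\doteq\phi(x)-t$. We look for a formal solution $\sum_{j\geqslant0}c_j(x)d^{\,j-a}$ with $c_0=\kappa(\nabla\phi)$. For $j\geqslant1$, the coefficient of $d^{\,j-a-3}$ in the equation consists of terms determined by $c_0,\dots,c_{j-1}$, and of $(1-|\nabla\phi|^2)c_j$ times the polynomial in \eqref{roots} evaluated at $\mu=a-j$. The only real root of that polynomial is $a+1$, so all $c_j$ can be found. By Borel's lemma there is $\bar u=d^{-a}\psi$ in a strip $\Pi\doteq\{0<d<d_0\}$, where $\psi\approx1$ has bounded derivatives of all orders, such that $R\doteq\bar u^p-P\bar u$ is flat. Here flat means that all derivatives are $O(d^m)$ for all $m$.

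Let $\check K$ be the fundamental solution of $P$ supported in $-\Gamma$. It is given by Proposition \ref{prop:K} after reversing time. For $(s,z)\in\Gamma$ we have $d(X+(s,z))\leqslant d(X)-(1-\vartheta)s$. Hence $|\check K|*(\one_\Pi d^{m-3})\leqslant Cm^{-3}d^m$ in $\Pi$ for $m\geqslant3$, with $C$ independent of $m$ and of small $d_0$. Since $\bar u^{p-1}\approx d^{-3}$, the map
\[
v\mapsto\check K*\big(\one_\Pi\big((\bar u+v)^p-\bar u^p+R\big)\big)
\]
is a contraction on $\{v\in\CC(\Pi):|v|\leqslant d^m\}$ for the norm $\sup d^{-m}|v|$, if $m$ is large and $d_0$ is small.

The fixed point solves a linear equation $v=\check K*(\one_\Pi(qv+R))$ with $|q|\lesssim d^{-3}$. This equation is contractive for all larger $m$ as well, so $v=O(d^m)$ for every $m$. If $v\in\CC^j$ and its derivatives up to order $j$ are $O(d^m)$ for every $m$, then the same holds for the source extended by zero to $d\leqslant0$. As $\partial\check K$ is a measure, it then holds for $v$ with $j+1$ in place of $j$. Thus $\bar u+v$ is a smooth positive solution of \eqref{eq} in $\Pi$, and it tends to infinity on $\{d=0\}$.

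Take its Cauchy data on $\{t=\phi(x_0)-\rho,\ |x-x_0|\leqslant\rho'\}$, where $\rho$ is small and $\rho<\rho'<\rho/\vartheta$, and extend them to functions in $\CC_0^\infty(\R^n)$. By uniqueness in cones, these data have $T=\phi-\phi(x_0)+\rho$ near $x_0$.
\end{proof}

For even integers $p$, Theorems \ref{thm:main}, \ref{thm:reg} and \ref{thm:conv} together give an exact characterization: up to a time translation, the germs of blow-up surfaces are the germs of smooth spacelike hypersurfaces.

\section{Concluding remarks}\label{sec:end}

The sign of $\beta-\tau$ decides whether the linear equation is stable, but it plays no role in the formation of singularities. What matters is the principal part $\partial_t\Box$. Its fundamental solution is the time integral of that of the wave operator, and so it increases in time. This gives \eqref{W}, on which the whole proof rests. For the wave equation, obtained formally by setting $\tau=\beta=0$, the solutions of \cite{BMW} show that the conclusion fails. In this sense, any positive relaxation time removes all singularities that are not of ODE type.

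Two hypotheses are essential for our method. The operator $\E$ is positive only for $n\leqslant3$, and \eqref{semi} uses the convexity of $|u|^p$. We do not know whether Theorem \ref{thm:main} remains true for $n\geqslant4$, or what replaces it for the source $|u|^{p-1}u$. We also do not claim that the order $\lceil p\rceil$ in Theorem \ref{thm:reg} is optimal when $p$ is not an even integer.

\end{document}
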